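\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ip}{\,\lrcorner\,}
\newcommand{\n}{\nabla}
\newcommand{\nb}{\bar\nabla}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\psp}{\psi^+}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\grad}{\mathrm{grad}\,}
\newcommand{\kk}{\mathfrak k}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}

\newtheorem{ath}{Theorem}[section]
\newtheorem{epr}[ath]{Proposition}
\newtheorem{elem}[ath]{Lemma}
\newtheorem{ecor}[ath]{Corollary}

\title[Einstein deformations of nearly K\"ahler metrics]{Einstein deformations and the Lichnerowicz spectrum of nearly K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

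\begin{abstract}
By a theorem of Moroianu and Semmelmann, the infinitesimal Einstein deformations of a compact strict nearly K\"ahler manifold $(M^6,g,J)$ with $\scal=30$ form the space $E(2)\oplus E(6)\oplus E(12)$, where $E(\mu)$ is the $\mu$-eigenspace of the Laplacian on co-closed primitive $(1,1)$-forms. We extend this splitting to the non-linear problem. In suitable analytic coordinates $x\in E(2)\oplus E(6)$ and $y\in E(12)$, the Einstein metrics near $g$ are the critical points of a function $F_0(y)+O(|x|^2)$, and the nearly K\"ahler ones are exactly those with $x=0$. Hence the Einstein and the nearly K\"ahler obstructions on $E(12)$ always agree up to order three, and all Einstein metrics near $g$ are nearly K\"ahler if $E(2)=E(6)=0$. We also extend the linear theorem to the whole spectrum of the Lichnerowicz Laplacian on transverse trace-free tensors.

\medskip\noindent
2020 {\it Mathematics Subject Classification}: Primary 53C25, 53C27, 58D27.

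\medskip\noindent
{\it Keywords:} Einstein deformations, nearly K\"ahler manifolds, Killing spinors.
\end{abstract}

\maketitle

\section{Introduction}

A Gray manifold is a compact connected strict nearly K\"ahler manifold $(M^6,g,J)$ with scalar curvature $30$. It carries a real Killing spinor and satisfies $\Ric=5g$. Besides the homogeneous examples there are those of Foscolo and Haskins \cite{fh}, and a recent preprint of Zhou \cite{zh} constructs infinitely many more.

Let $E(\mu)$ be the space of co-closed primitive $(1,1)$-forms with $\Delta\f=\mu\f$. Moroianu and Semmelmann \cite{ms} proved that the space $\EE$ of infinitesimal Einstein deformations of $g$ satisfies
\begin{equation}\label{MS}
\EE\cong E(2)\oplus E(6)\oplus E(12).
\end{equation}
The last summand is the space of infinitesimal nearly K\"ahler deformations \cite{mns}, a fact which Ohno and Tomihisa \cite{ot} recovered using spinors. The space $\EE$ is the eigenspace for $\lambda=10$ of the Lichnerowicz Laplacian $\Delta_L$ on transverse trace-free tensors. Schwahn \cite{sch} closed a gap in the proof of (\ref{MS}), reduced the eigenvalue equation to a system for forms whenever $\lambda<16$, and solved this system for $\lambda<10$.

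Beyond first order, the two deformation problems have been treated separately. Foscolo \cite{fo} developed the obstruction theory of nearly K\"ahler structures and showed that the infinitesimal deformations of the flag manifold are obstructed at second order. By another computation, Schwahn \cite{sch} showed that they are also obstructed as Einstein deformations. Parallel spinors persist under small Einstein deformations \cite{wa,dww}, but van Coevering \cite{vc} showed that the number of real Killing spinors can drop.

In this paper we prove a non-linear version of (\ref{MS}), valid on every Gray manifold. Our main result (Theorem \ref{main}) provides coordinates $x\in E(2)\oplus E(6)$, $y\in E(12)$ on the Kuranishi family of $g$, in which the Einstein--Hilbert functional becomes
$$F(x,y)=F_0(y)+O(|x|^2).$$
The Einstein metrics are the critical points of $F$, and such a metric is nearly K\"ahler if and only if $x=0$. It follows that an element of $E(12)$ is integrable to order two or three as an Einstein deformation exactly when it is so as a nearly K\"ahler deformation. If $E(2)=E(6)=0$, the two moduli spaces coincide near $g$.

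We also remove the restriction on the eigenvalue. Theorem \ref{spec} describes all transverse trace-free eigenspaces of $\Delta_L$. For $\lambda>16$ a fourth summand appears, consisting of co-closed $1$-forms.

The proof of the main result goes as follows. The Killing spinor of $g$ continues as a Dirac eigenspinor for all nearby metrics. If such a metric is Einstein, the image of this spinor under the twistor operator is an eigensection of the Rarita--Schwinger operator, with eigenvalue close to $-2$. We show that the $(-2)$-eigenspace at $g$ is $E(2)\oplus E(6)$, and that the projection onto it measures the coordinate $x$. The use of the twisted Dirac operator in deformation problems goes back to Wang \cite{wa}, and other eigenspaces of this operator on Gray manifolds were computed in \cite{ot}.

\section{Preliminaries}

\subsection{Notation}
Throughout, $(M,g,J)$ is a Gray manifold, $\{e_i\}$ is a local orthonormal frame, and repeated indices are summed. We identify vectors with $1$-forms, and $2$-forms with skew-symmetric endomorphisms by $\f(X,Y)=g(\f X,Y)$. The symbol $\delta$ denotes the co-differential on forms and the divergence $\delta B=-(\n_{e_i}B)e_i$ on endomorphisms. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\kk$ for the space of Killing vector fields.

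As in \cite{ms}, we put $\omega=g(J\cdot,\cdot)$, $\psp=\n\omega=\frac13d\omega$ and $A_X=J\n_XJ=-JX\ip\psp$, and we abbreviate $A_i=A_{e_i}$, $\n_i=\n_{e_i}$. The tensor $g(A_XY,Z)$ is totally skew-symmetric, $A_X$ anti-commutes with $J$, and as a $2$-form $A_X=-*(X\wedge\psp)$ has square norm $2|X|^2$. The canonical Hermitian connection $\nb=\n-\frac12A$ preserves $J$, $\psp$ and $A$.

\subsection{Symmetric tensors and forms}
A trace-free symmetric endomorphism splits as $H=h+S$, where $h\in\Sym^+_0M$ commutes and $S\in\Sym^-M$ anti-commutes with $J$. We represent $H$ by the pair
$$\f=Jh\in\Lambda^{(1,1)}_0M,\qquad \s=S_\star\psp:=-Se_i\wedge e_i\ip\psp\in\Lambda^{(2,1)+(1,2)}_0M.$$
Both maps are isomorphisms, and $(JS)_\star\psp=*\s$ (see \cite{mns,fo}). By Schur's Lemma there is no non-zero $\mathrm{SU}_3$-equivariant map from $\Sym^+_0M$, $\Sym^-M$ or $\Lambda^{(1,1)}_0M$ to $TM$. On these bundles, vector-valued contractions of $\n B$ and of $\nb B$ therefore agree. In particular $\delta(JB)=J\delta B$.

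We use the following identities from \cite[Lemma 4.1 and its proof, Lemma 4.3]{ms}:
\begin{gather}
A_iA_i=-4\,\mathrm{id},\qquad A_ihA_i=2h,\qquad A_iSA_i=0,\label{alg}\\
[A_i,\nb_ih]_\star\psp=-2\delta h\wedge\omega-4d\f,\label{dh}\\
[A_i,\nb_iS]=(\delta S\ip\psp+\delta\s)\circ J.\label{dS}
\end{gather}
The Hermitian Laplacian $\bar\Delta=\nb^*\nb+q(\bar R)$ preserves the above bundles and commutes with $h\mapsto\f$ and $S\mapsto\s$. By \cite[Corollaries 3.5 and 4.4]{ms},
\begin{equation}\label{comp}
\begin{aligned}
\Delta_Lh&=\bar\Delta h+6h-[A_i,\nb_ih],&\qquad \Delta\f&=\bar\Delta\f+(J\delta\f)\ip\psp,\\
\Delta_LS&=\bar\Delta S+4S-[A_i,\nb_iS],& \Delta\s&=\bar\Delta\s+2\delta S\wedge\omega.
\end{aligned}
\end{equation}

Let $E$ be the space of co-closed primitive $(1,1)$-forms, and let $E'$ be the space of $3$-forms $S_\star\psp$ with $S\in\Gamma(\Sym^-M)$ and $\delta S=0$.

\begin{elem}\label{EE}
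One has $dE\subset E'$, $*E'=E'$ and $\delta E'\subset E$. In particular $\Delta$ preserves $E$ and $E'$. All harmonic $2$-forms lie in $E$ and all harmonic $3$-forms lie in $E'$.
\end{elem}
\begin{proof}
The left hand side of (\ref{dS}) lies in $\Sym^+_0M$. Hence $\delta S=0$ if and only if $\delta\s\in E$. If $\f\in E$, then $d\f$ is primitive of type $(2,1)+(1,2)$ by (\ref{dh}), and $\delta d\f=\bar\Delta\f$ is primitive of type $(1,1)$. Thus $d\f\in E'$. Invariance under $*$ follows from $\delta(JS)=J\delta S$. Finally, harmonic $2$-forms and $3$-forms are primitive of type $(1,1)$ and $(2,1)+(1,2)$ respectively, by a theorem of Verbitsky \cite{ve}.
\end{proof}

\subsection{The Killing spinor}
We recall some standard facts \cite{bfgk,fi}. Let $\Sigma M$ be the real spinor bundle, of rank $8$, with Dirac operator $D$. There is a $\nb$-parallel unit spinor $\chi$ with
$$\n_X\chi=\tfrac12X\cdot\chi,\qquad D\chi=-3\chi .$$
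Conversely, such a spinor on a compact $6$-manifold defines a Gray structure. The spinor $\vol\cdot\chi$ is Killing with constant $-\frac12$. The kernel of $D+3$ consists of Killing spinors, and is spanned by $\chi$ unless $M$ is the round sphere.

There is an orthogonal splitting $\Sigma M=\mathbb R\chi\oplus TM\cdot\chi\oplus\mathbb R\,\vol\cdot\chi$. Primitive $(1,1)$-forms annihilate $\chi$, one has $\omega\cdot\chi=\pm3\,\vol\cdot\chi$, and $\nb\chi=0$ means that $A_X\cdot\chi=2X\cdot\chi$. Decomposing $X\wedge Y$ into types gives
\begin{equation}\label{cl}
X\cdot Y\cdot\chi=-g(X,Y)\chi+(A_XY)\cdot\chi\pm\omega(X,Y)\,\vol\cdot\chi .
\end{equation}
The last sign will play no role.

\section{Two operators on vector fields}

For a vector field $V$, let $L^+V$ and $L^-V$ be the components of $L_Vg$ in $\Sym^+_0M$ and $\Sym^-M$, and let $d_0V$ be the primitive $(1,1)$-part of $dV$. In this section we study the kernels of $L^-$ and $d_0$.

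We use the operator $cV=A_i\n_iV$, which also appears in \cite{ms2}. It satisfies $g(cV,X)=\la dV,A_X\ra$. By (\ref{alg}), $c+2=A_i\nb_i$, so $c+2$ is formally self-adjoint and anti-commutes with $J$.

\begin{elem}
For every vector field $V$,
\begin{align}
\|d_0V\|^2&=\tfrac12(c(c+6)V,V)+\tfrac23\|\delta JV\|^2,\label{v1}\\
\|L_Vg\|^2&=2((c-2)(c+5)V,V)+4\|\delta V\|^2+2\|\delta JV\|^2,\label{v2}\\
\|L^-V\|^2&=((c-2)(c+6)V,V)+2\|\delta V\|^2+2\|\delta JV\|^2.\label{v3}
\end{align}
\end{elem}
\begin{proof}
Since $\la dV,\omega\ra=\delta JV$, the type decomposition of $dV$ gives
\begin{align*}
|dV|^2&=|d_0V|^2+\tfrac12|cV|^2+\tfrac13(\delta JV)^2,\\
*(dV\wedge dV\wedge\omega)&=-|d_0V|^2+\tfrac12|cV|^2+\tfrac23(\delta JV)^2.
\end{align*}
By Stokes' theorem the second line has integral $3\int V\wedge dV\wedge\psp=-3(cV,V)$, which proves (\ref{v1}). The first line and the Bochner formula
$$\|L_Vg\|^2=2\|dV\|^2+4\|\delta V\|^2-20\|V\|^2$$
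then yield (\ref{v2}).

The endomorphism $\n(JV)-J\n V$ anti-commutes with $J$. Hence $JL^+V=d_0(JV)$, and so $|L^+V|^2=2|d_0(JV)|^2$. Formula (\ref{v1}) and $cJ=-J(c+4)$ give
$$\|L^+V\|^2=((c-2)(c+4)V,V)+\tfrac43\|\delta V\|^2 .$$
The trace part of $L_Vg$ has square norm $\frac23(\delta V)^2$. Subtracting these two contributions from (\ref{v2}) proves (\ref{v3}).
\end{proof}

\begin{elem}\label{ker}
The kernel of $L^-$ is $\kk+J\kk$. It contains every co-closed $V$ with $d_0V=0$.
\end{elem}
\begin{proof}
For every function $f$ we have $\delta Jdf=0$, $c\,df=0$ and $c\,Jdf=-4Jdf$. Every vector field thus splits orthogonally as
$$V=df_1+Jdf_2+W,\qquad \delta W=\delta JW=0,$$
and $c$ preserves the three types. By (\ref{v2}), $Jdf$ is Killing if $\Delta df=6df$, and $W$ is Killing if $cW=2W$. If $cW=-6W$, then $cJW=2JW$, so $W\in J\kk$.

By (\ref{v3}), the kernel of $L^-$ is that of $(c+2)^2-16+2d\delta-2Jd\delta J$. This operator commutes with $J$, so its kernel contains $\kk+J\kk$. Conversely, if it annihilates $V$, then $\Delta df_j=6df_j$ for $j=1,2$ and $(c-2)(c+6)W=0$. Hence $V\in\kk+J\kk$.

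If $\delta V=0$ and $d_0V=0$, then $df_1=0$, and (\ref{v1}) shows in the same way that $\Delta df_2=6df_2$ and $c(c+6)W=0$. The component of $W$ in $\ker c$ vanishes, since otherwise (\ref{v2}) would be negative on it. Thus $V\in\kk+J\kk$.
\end{proof}

\begin{ecor}\label{onto}
The image of $\delta$ on $\Gamma(\Sym^-M)$ is $(\kk+J\kk)^\perp$. Every co-closed $1$-form in $(\kk+J\kk)^\perp$ is the co-differential of a primitive $(1,1)$-form.
\end{ecor}
\begin{proof}
Up to a constant, $\delta$ on $\Gamma(\Sym^-M)$ is the adjoint of $L^-$. The symbol of $L^-$ is injective, because the symmetric product of two non-zero $(1,0)$-vectors is non-zero. This gives the first assertion.

The symbol of $(d_0,\delta)$ is injective too. Indeed, let $V\perp\xi\ne0$. The form $\xi\wedge V+J\xi\wedge JV$ has rank at most $4$, so it vanishes if it is a multiple of $\omega$, and contracting with $\xi$ then gives $V=0$. By Lemma \ref{ker}, every $\alpha\in(\kk+J\kk)^\perp$ can therefore be written as $\delta\f+df$, with $\f$ primitive of type $(1,1)$. If $\delta\alpha=0$, then $df=0$.
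\end{proof}

\section{The spectrum of the Lichnerowicz Laplacian}

Let $\TT$ be the space of trace-free symmetric endomorphisms with $\delta H=0$, and let $\TT(\lambda)$ be the $\lambda$-eigenspace of $\Delta_L$ on $\TT$. We put
$$C(\rho)=\{\alpha\in\Omega^1M\ |\ \delta\alpha=0,\ \Delta\alpha=\rho\alpha,\ \alpha\perp\kk+J\kk\}.$$
On co-closed $1$-forms $\Delta\ge10$, with equality exactly on $\kk$. Thus $C(\rho)=0$ for $\rho\le10$.

\begin{ath}\label{spec}
On a Gray manifold, the spectrum of $\Delta_L$ on $\TT$, counted with multiplicities, is the union of the following families:
\begin{enumerate}
\item for every $\mu>0$, the three numbers $\mu+4$ and $\mu+5\pm\sqrt{4\mu+1}$, each with multiplicity $\dim E(\mu)$;
\item the numbers $4$ and $6$, with multiplicities $b_3(M)$ and $b_2(M)$;
\item for every $\rho$, the number $\rho+6$, with multiplicity $\dim C(\rho)$.
\end{enumerate}
For every $\lambda>6$ there is a natural isomorphism
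$$\TT(\lambda)\cong E(\lambda-3-\sqrt{4\lambda-15})\oplus E(\lambda-4)\oplus E(\lambda-3+\sqrt{4\lambda-15})\oplus C(\lambda-6).$$
\end{ath}
\begin{proof}
For $H\in\TT$ we have $\delta S=-\delta h=J\delta\f$. By (\ref{dh})--(\ref{comp}), $\Delta_L$ thus acts on $\TT$ by
\begin{equation}\label{DL}
(\f,\s)\mapsto(\Delta\f+6\f+\delta\s,\ \Delta\s+4\s+4d\f+4\delta h\wedge\omega),
\end{equation}
as in \cite{sch}. The map $p(H)=\delta\f=-J\delta S$ therefore satisfies $p\circ\Delta_L=(\Delta+6)\circ p$. By Corollary \ref{onto} it maps $\TT(\lambda)$ to $C(\lambda-6)$.

This map is onto. Given $\alpha\in C(\lambda-6)$, Corollary \ref{onto} provides $\f$ and $S$ with $\delta\f=\alpha$ and $\delta S=J\alpha$. Then $H=-J\f+S$ lies in $\TT$ and $p(H)=\alpha$. Since $p$ intertwines $\Delta_L$ and $\Delta+6$, the component of $H$ in $\TT(\lambda)$ also has image $\alpha$. The orthogonal complement of $\ker p$ in $\TT(\lambda)$ is thus isomorphic to $C(\lambda-6)$.

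The kernel of $p$ in $\TT$ is $E\oplus E'$. By Lemma \ref{EE} and (\ref{DL}), the Hodge Laplacian acts on this space and commutes there with $\Delta_L$. It therefore suffices to diagonalize $\Delta_L$ on each $\mu$-eigenspace of $\Delta$ in $E\oplus E'$. The case $\mu=0$ gives the second family. For $\mu>0$, Lemma \ref{EE} shows that the elements of this eigenspace are uniquely of the form $(\f,d\alpha+*d\beta)$ with $\f,\alpha,\beta\in E(\mu)$. Then (\ref{DL}) reads
$$(\f,\alpha,\beta)\mapsto\big((\mu+6)\f+\mu\alpha,\ 4\f+(\mu+4)\alpha,\ (\mu+4)\beta\big).$$
This matrix has the three distinct eigenvalues of the first family. Solving for $\mu$ in terms of $\lambda$ gives the last assertion.
\end{proof}

For $\lambda=10$ we recover (\ref{MS}). Explicitly, $\EE=\TT(10)$ consists of the pairs
\begin{equation}\label{ied}
(\f,\s)=\big(\alpha+\eta,\ d\alpha+*d\beta-\tfrac23d\eta\big),\qquad(\alpha,\beta,\eta)\in E(2)\oplus E(6)\oplus E(12).
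\end{equation}
We use (\ref{ied}) to regard $E(2)$, $E(6)$ and $E(12)$ as mutually orthogonal subspaces of $\EE$.

\section{The Rarita--Schwinger operator}

For a spinor-valued $1$-form $\Phi$ we put
$$\gamma\Phi=e_i\cdot\Phi(e_i),\qquad\delta\Phi=-(\n_i\Phi)(e_i),\qquad D_T\Phi=e_i\cdot\n_i\Phi .$$
The Clifford relations give
\begin{equation}\label{gam}
\gamma D_T\Phi=2\delta\Phi-D\gamma\Phi .
\end{equation}
Let $\Sigma_{3/2}M=\ker\gamma$. Its orthogonal complement consists of the forms $X\mapsto X\cdot\theta$. Projecting $\n\theta$ to $\Sigma_{3/2}M$ gives the twistor operator $P\theta(X)=\n_X\theta+\frac16X\cdot D\theta$. Projecting $D_T$ gives the Rarita--Schwinger operator $Q$ on $\Sigma_{3/2}M$, which is elliptic and formally self-adjoint (see \cite{hs}).

From $e_i\cdot R_{e_i,X}\theta=\frac12\Ric(X)\cdot\theta$ one obtains
$$D_TP\theta(X)=\tfrac23\n_XD\theta+\tfrac12\Ric(X)\cdot\theta-\tfrac16X\cdot D^2\theta.$$
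Projection yields the following known identity \cite{wa,hs}, in which $\Ric_0$ is the trace-free Ricci tensor. It holds for every metric on a spin $6$-manifold:
\begin{equation}\label{QP}
QP\theta=\tfrac23PD\theta+\tfrac12\Ric_0(\cdot)\cdot\theta .
\end{equation}

For an endomorphism $B$ let $\Psi_B(X)=BX\cdot\chi$. By (\ref{cl}), $\gamma\Psi_B=0$ if and only if
$$B=h+S+\tau\in\Sym^+_0M\oplus\Sym^-M\oplus\Lambda^{(1,1)}_0M.$$
We represent such a $B$ by the triple $(\f,\s,\tau)$.

\begin{elem}\label{DT}
Let $B=h+S+\tau$ be as above. Then $\delta h=\delta S=\delta\tau=0$ if and only if $\delta\Psi_B=0$ and $D_T\Psi_B$ takes values in $TM\cdot\chi$. In this case $D_T\Psi_B=\Psi_{B'}$, where $B'$ is represented by
$$\big(-\tfrac12\delta\s-\f,\ \ -2d\f+2*d\tau,\ \ -\tfrac12*d\s+\tau\big).$$
\end{elem}
\begin{proof}
The transpose $B^t=h+S-\tau$ satisfies $\gamma\Psi_{B^t}=0$, so $\delta\Psi_B=\delta B\cdot\chi$. Since $e_i\cdot Y\cdot e_i=4Y$, we have
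$$D_T\Psi_B(X)=e_i\cdot(\n_iB)X\cdot\chi+2BX\cdot\chi.$$
By (\ref{cl}) this equals
$$B'X\cdot\chi+g(\delta(h+S-\tau),X)\,\chi\mp g(J\delta(h-S-\tau),X)\,\vol\cdot\chi,$$
with $B'=A_i\n_iB+2B$. The equivalence follows. Moreover, $\n_iB=\nb_iB+\frac12[A_i,B]$ and (\ref{alg}) give
$$B'=A_i\nb_iB-h+\tau .$$

Assume now that the three divergences vanish. The endomorphism $A_i\nb_ih$ anti-commutes with $J$. Its skew-symmetric part is determined by $\delta h$, because $TM$ occurs only once in $TM\otimes\Sym^+_0M$, and so it vanishes. Thus $A_i\nb_ih=\frac12[A_i,\nb_ih]$, which corresponds to the $3$-form $-2d\f$ by (\ref{dh}). If $\tau=Jh'$, then $A_i\nb_i\tau=-JA_i\nb_ih'$ corresponds to $2*d\tau$.

The endomorphism $A_i\nb_iS$ commutes with $J$. By (\ref{dS}) its symmetric part corresponds to the $2$-form $-\frac12\delta\s$. Since $A_i\nb_iS=JA_i\nb_i(JS)$, its skew-symmetric part is $-\frac12\delta{*\s}=-\frac12*d\s$.
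\end{proof}

\begin{epr}\label{N}
Every element of $N:=\ker(Q+2)$ is of the form $\Psi_B$. The map $\Psi_B\mapsto(\f,\tau)$ is an isomorphism from $N$ onto $E(2)\oplus E(6)$.
\end{epr}
\begin{proof}
Let $\Phi\in N$. By (\ref{QP}), $(Q+2)P=\frac23P(D+3)$, so $\Phi$ is orthogonal to the image of $P(D+3)$. As $P$ vanishes on $\ker(D+3)$, this is the whole image of $P$. Hence $\delta\Phi=0$, and (\ref{gam}) gives $D_T\Phi=Q\Phi=-2\Phi$.

Let $\theta$ be a Killing spinor with constant $\varepsilon/2$, where $\varepsilon=\pm1$, and consider the $1$-form $a=\la\Phi,\theta\ra$. The twisted Lichnerowicz formula reads
$$(D_T^2\Phi)(X)=(\n^*\n\Phi)(X)+\tfrac{15}2\Phi(X)-2R_{X,e_k}(\Phi(e_k)).$$
Since $R_{X,Y}\theta=\frac12(Y\cdot X+g(X,Y))\cdot\theta$ and $\gamma\Phi=0$, the product of $-2R_{X,e_k}(\Phi(e_k))$ with $\theta$ is $a(X)$. Thus $\la\n^*\n\Phi,\theta\ra=-\frac92a$, and
$$\n^*\n a=\la\n^*\n\Phi,\theta\ra+\varepsilon\la D_T\Phi,\theta\ra+\tfrac32a=-(3+2\varepsilon)a .$$
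For both signs this forces $a=0$. Taking $\theta=\chi$ and $\theta=\vol\cdot\chi$ we obtain $\Phi=\Psi_B$.

By Lemma \ref{DT}, $N$ is therefore the space of triples $(\f,\s,\tau)\in E\oplus E'\oplus E$ with
$$\delta\s=2\f,\qquad\s=d\f-*d\tau,\qquad *d\s=6\tau .$$
The second equation determines $\s$, which lies in $E'$ by Lemma \ref{EE}. The other two then become $\Delta\f=2\f$ and $\Delta\tau=6\tau$.
\end{proof}

\section{The moduli space of Einstein metrics}

The metrics with $\Ric_{g'}=5g'$ are the critical points of the functional
$$\mathcal S(g')=\int_M(\scal_{g'}-20)\,dv_{g'}.$$
Closeness and real analyticity of metrics refer to a Sobolev space $H^s$, with $s$ large and fixed. We can now state the main result.

\begin{ath}\label{main}
Let $(M^6,g,J)$ be a Gray manifold. There is a real analytic family of metrics
$$g_{x,y}=g+x+y+O(|x|^2+|y|^2),$$
defined for small $x\in E(2)\oplus E(6)$ and $y\in E(12)$, such that $F(x,y)=\mathcal S(g_{x,y})$ and $F_0(y)=F(0,y)$ have the following properties.
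\begin{enumerate}
\item[(i)] Every metric $g'$ close to $g$ with $\Ric_{g'}=5g'$ is isometric to some $g_{x,y}$. The metric $g_{x,y}$ satisfies this equation if and only if $(x,y)$ is a critical point of $F$.
\item[(ii)] $F(x,y)=F_0(y)+O(|x|^2)$.
\item[(iii)] The metric $g_{x,y}$ underlies a Gray structure if and only if $x=0$ and $y$ is a critical point of $F_0$.
\end{enumerate}
In particular, an Einstein metric as in {\rm(i)} is nearly K\"ahler if and only if $x=0$.
\end{ath}

Part (i) is Koiso's description of the Einstein premoduli space (\cite{ko}, \cite[Theorem 12.49]{be}) in variational form. The new statements are (ii) and (iii).

\begin{proof}
The round sphere has $\EE=0$ and is an isolated Einstein structure, so we exclude it. As $S^6$ has no non-trivial orientable quotient, the universal cover of $M$, which is compact, is then not round either.

\smallskip
{\it Step 1: the Kuranishi family.} We recall the construction, because we need formula (\ref{ric}) below. By Ebin's slice theorem, every metric near $g$ is isometric to a nearby metric in $g+\ker\delta$. The Hessian of $\mathcal S$ preserves $\ker\delta$. It equals $-\frac12(\Delta_L-10)$ on $\TT$, and induces on traces the invertible operator $2(\Delta-5)$. It is therefore Fredholm, with kernel and cokernel $\EE$.

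The implicit function theorem gives an analytic family $g_z=g+z+w(z)$, for small $z\in\EE$, with $w(z)\in\ker\delta\cap\EE^\perp$ and $w(z)=O(|z|^2)$. It consists of the metrics in the slice at which $d\mathcal S$ vanishes on $\ker\delta\cap\EE^\perp$. Put $F(z)=\mathcal S(g_z)$.

The gradient of $\mathcal S$ at $g_z$, for the $L^2$ product of $g$, is then $\grad F(z)+L_Vg$ for some $V\in\kk^\perp$. It is the image of $\Ric_{g_z}-5g_z$ under an algebraic isomorphism, which is analytic in $z$ and equals $-\mathrm{id}$ on trace-free tensors at $z=0$. The contracted Bianchi identity of $g_z$ is a linear equation for the pair $(\grad F(z),V)$, whose coefficients at $z=0$ are those of $\delta L_Vg=0$. Since $V\mapsto\delta L_Vg$ is invertible on $\kk^\perp$, it determines $V$ linearly in terms of $\grad F(z)$. We obtain
\begin{equation}\label{ric}
\Ric_{g_z}-5g_z=r_z(\grad F(z)),
\end{equation}
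where $r_z$ is an analytic family of linear maps from $\EE$ to symmetric tensors, with $r_0(H)=-H$. This proves (i), in any system of coordinates on $\EE$.

\smallskip
{\it Step 2: the eigenspinor.} We identify the orthonormal frames and the spinors of $g_z$ with those of $g$ by means of $b_z=(g^{-1}g_z)^{-1/2}$, as in \cite{bg}. The operators $D_z$, $P_z$ and $Q_z$ then act on fixed bundles and depend analytically on $z$. As $-3$ is a simple eigenvalue of $D$, there are analytic families $\chi_z$ and $\lambda_z$ with
$$D_z\chi_z=-\lambda_z\chi_z,\qquad\chi_0=\chi,\qquad\lambda_0=3.$$
Put $\Phi_z=P_z\chi_z$ and $\LL_z=Q_z+\frac23\lambda_z$. Then (\ref{QP}) and (\ref{ric}) give
\begin{equation}\label{key}
\LL_z\Phi_z=u_z(\grad F(z)),
\end{equation}
where $u_z:\EE\to\Gamma(\Sigma_{3/2}M)$ is an analytic family of linear maps with $u_0(H)=-\frac12\Psi_H$. Let $\pi$ be the $L^2$-orthogonal projection onto $N=\ker\LL_0$, and define
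$$\kappa(z)=\pi\Phi_z .$$

\smallskip
{\it Step 3: the differential of $\kappa$.} Let $H\in\EE$, and let a dot denote the derivative at $t=0$ along $z=tH$. The connection form $g_z(\n^z_Xb_ze_i,b_ze_j)$ has derivative
$$\tfrac12g((\n_iH)X,e_j)-\tfrac12g((\n_jH)X,e_i).$$
Since $\dot b=-\frac12H$ and $\delta H=0$, the derivative of $\n^z_{b_zX}\chi$ is
$$\tfrac14e_i\cdot(\n_iH)X\cdot\chi-\tfrac14HX\cdot\chi=\tfrac14(D_T\Psi_H-3\Psi_H)(X).$$
By (\ref{gam}) this form lies in $\Sigma_{3/2}M$, that is, $\dot D\chi=0$. Hence $(D+3)\dot\chi=-\dot\lambda\chi$, which implies $\dot\lambda=0$ and $\dot\chi\in\mathbb R\chi$. Consequently
\begin{equation}\label{dk}
\dot\Phi=\tfrac14(Q-3)\Psi_H,\qquad d\kappa_0(H)=-\tfrac54\pi\Psi_H .
\end{equation}

As $\Phi_0=0$ and $\grad F(z)=O(|z|^2)$, equation (\ref{key}) shows that $\dot\Phi\in N$, so $d\kappa_0(H)=\dot\Phi$. Write $H$ as in (\ref{ied}). By Lemma \ref{DT}, the isomorphism of Proposition \ref{N} maps $\dot\Phi$ to
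$$-\tfrac18(8\f+\delta\s,\ *d\s)=\tfrac14(-5\alpha,\ 3\beta).$$
Thus $d\kappa_0:\EE\to N$ is surjective with kernel $E(12)$. Near the origin, $Y=\kappa^{-1}(0)$ is therefore an analytic submanifold, parametrized by a map $\iota(y)=y+O(|y|^2)$ with $y\in E(12)$.

\smallskip
{\it Step 4: the normal form.} For small $z$ the operator $(1-\pi)\LL_z$ is invertible on $N^\perp$, as a map from $H^{s-1}$ to $H^{s-2}$. Let $G_z$ be its inverse. If $z\in Y$, then $\Phi_z\in N^\perp$, and the $N^\perp$-component of (\ref{key}) reads
\begin{equation}\label{phi}
\Phi_z=G_z(1-\pi)u_z(\grad F(z)).
\end{equation}
Inserting this into the $N$-component of (\ref{key}), we find for all $z\in Y$ that
\begin{equation}\label{K}
K_z(\grad F(z))=0,\qquad\text{where}\quad K_z=\pi u_z-\pi\LL_zG_z(1-\pi)u_z:\EE\to N .
\end{equation}
Since $\pi\LL_0=0$, (\ref{dk}) gives $K_0=\pi u_0=\frac25d\kappa_0$. The adjoint $K_0^*$ is thus an isomorphism from $N$ onto $E(12)^\perp=E(2)\oplus E(6)$. We define analytic coordinates on $\EE$ by
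$$z(x,y)=\iota(y)+K^*_{\iota(y)}(K_0^*)^{-1}x,$$
and put $g_{x,y}=g_{z(x,y)}$. The differential of $z$ at the origin is the identity, and $Y=\{x=0\}$. Equation (\ref{K}) says precisely that $\partial_xF(0,y)=0$. This proves (ii).

\smallskip
{\it Step 5: the Gray metrics.} If $y$ is a critical point of $F_0$, then $\grad F$ vanishes at $(0,y)$ by (ii). Hence $g_{0,y}$ is Einstein with constant $5$, and $\Phi_z=0$ by (\ref{phi}). So $\chi_z$ is a real Killing spinor, and it defines a Gray structure.

Conversely, suppose that $g_z$ underlies a Gray structure. Then $z$ is critical for $F$, and the universal cover of $(M,g_z)$ carries a Killing spinor with Dirac eigenvalue $-3$. For small $z$, the only Dirac eigenvalue of the cover close to $-3$ is $-\lambda_z$, and it is simple. The Killing spinor is therefore a multiple of the lift of $\chi_z$. Thus $\Phi_z=0$ and $z\in Y$. This proves (iii).
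\end{proof}

\begin{ecor}\label{c1}
If $E(2)=E(6)=0$, then every Einstein metric sufficiently close to $g$ is strict nearly K\"ahler. The hypothesis is equivalent to $\dim\TT(6)=b_2(M)$.
\end{ecor}
\begin{proof}
Rescale the metric and apply Theorem \ref{main}. For the second statement, Theorem \ref{spec} gives $\dim\TT(6)=b_2(M)+\dim E(2)+\dim E(6)$.
\end{proof}

We call $H\in\EE$ \emph{Einstein integrable to order $k$} if there is a curve of metrics $g_t=g+tH+O(t^2)$ with $\Ric_{g_t}-5g_t=O(t^{k+1})$. We call it \emph{nearly K\"ahler integrable to order $k$} if $g_t$ can be chosen so that, in addition, some curve of non-zero spinors satisfies $\n^t_X\chi_t-\frac12X\cdot\chi_t=O(t^{k+1})$. The next result needs no hypothesis on $E(2)$ and $E(6)$.

\begin{ecor}\label{c2}
Let $k\le3$. On every Gray manifold, an element of $E(12)$ is Einstein integrable to order $k$ if and only if it is nearly K\"ahler integrable to order $k$.
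\end{ecor}
\begin{proof}
Let $g_t$ be Einstein to order $k$ and tangent to $H\in E(12)$. Move $g_t$ into the slice, and let $z(t)$ be the $\EE$-component of $g_t-g$. By the construction in Step 1, $g_t-g_{z(t)}$ and $\grad F(z(t))$ are $O(t^{k+1})$. The coordinates of $z(t)$ satisfy $x(t)=O(t^2)$ and $y(t)=tH+O(t^2)$. Since $F$ is analytic, (ii) gives
$$dF_0(y(t))=\partial_yF(x(t),y(t))+O(t^4)=O(t^{k+1}).$$
Hence $\grad F=O(t^{k+1})$ along the curve $(0,y(t))$. By (\ref{ric}) and (\ref{phi}), both $\Ric_{g_z}-5g_z$ and $\Phi_z$ are $O(t^{k+1})$ along this curve. The integrated Lichnerowicz formula for $g_z$,
$$\|\Phi_z\|^2=\int_M\big(\tfrac56\lambda_z^2-\tfrac14\scal_{g_z}\big)|\chi_z|^2\,dv_{g_z},$$
then yields $\lambda_z=3+O(t^{k+1})$. As $\Phi_z(X)=\n^z_X\chi_z-\frac16\lambda_zX\cdot\chi_z$, the Killing equation holds to order $k$. The converse is clear.
\end{proof}

For $k=2$, Corollary \ref{c2} shows that the obstruction theorems of Foscolo \cite{fo} and Schwahn \cite{sch} for the flag manifold are equivalent. The normal form (ii) alone gives nothing beyond order three. Indeed, the function $y_2(x^2-y_1^4)$ is critical along the curve $x=y_1^2$, $y_2=0$, while its restriction to $x=0$ obstructs the $y_1$-direction at order four.

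We do not know whether the hypothesis of Corollary \ref{c1} can be dropped, nor whether it ever fails. It holds on the homogeneous Gray manifolds \cite{ms2}. On the other hand, Sol\'e-Farr\'e \cite{sf} showed that $E(\mu)\ne0$ for some $0<\mu<12$ on an inhomogeneous $S^3\times S^3$, so there is no general spectral gap below $12$. By Theorem \ref{main}, the remaining question is exactly whether $F$ can have critical points with $x\ne0$ arbitrarily close to the origin.

\begin{thebibliography}{99}
\bibitem{bfgk} H. Baum, Th. Friedrich, R. Grunewald, I. Kath, {\it Twistors and Killing spinors on Riemannian manifolds}, Teubner, 1991.
\bibitem{be} A. Besse, {\it Einstein manifolds}, Springer, 1987.
\bibitem{bg} J.-P. Bourguignon, P. Gauduchon, {\it Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. {\bf 144} (1992), 581--599.
\bibitem{vc} C. van Coevering, {\it Deformations of Killing spinors on Sasakian and 3-Sasakian manifolds}, arXiv:1301.3479.
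\bibitem{dww} X. Dai, X. Wang, G. Wei, {\it On the stability of Riemannian manifold with parallel spinors}, Invent. Math. {\bf 161} (2005), 151--176.
\bibitem{fo} L. Foscolo, {\it Deformation theory of nearly K\"ahler manifolds}, J. London Math. Soc. {\bf 95} (2017), 586--612.
\bibitem{fh} L. Foscolo, M. Haskins, {\it New $G_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. {\bf 185} (2017), 59--130.
\bibitem{fi} Th. Friedrich, S. Ivanov, {\it Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. {\bf 6} (2002), 303--335.
\bibitem{hs} Y. Homma, U. Semmelmann, {\it The kernel of the Rarita--Schwinger operator on Riemannian spin manifolds}, Comm. Math. Phys. {\bf 370} (2019), 853--871.
\bibitem{ko} N. Koiso, {\it Einstein metrics and complex structures}, Invent. Math. {\bf 73} (1983), 71--106.
\bibitem{mns} A. Moroianu, P.-A. Nagy, U. Semmelmann, {\it Deformations of nearly K\"ahler structures}, Pacific J. Math. {\bf 235} (2008), 57--72.
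\bibitem{ms2} A. Moroianu, U. Semmelmann, {\it The Hermitian Laplace operator on nearly K\"ahler manifolds}, Comm. Math. Phys. {\bf 294} (2010), 251--272.
\bibitem{ms} A. Moroianu, U. Semmelmann, {\it Infinitesimal Einstein deformations of nearly K\"ahler metrics}, Trans. Amer. Math. Soc. {\bf 363} (2011), 3057--3069.
\bibitem{ot} S. Ohno, T. Tomihisa, {\it Rarita--Schwinger fields on nearly K\"ahler manifolds}, arXiv:2105.11129.
\bibitem{sch} P. Schwahn, {\it Coindex and rigidity of Einstein metrics on homogeneous Gray manifolds}, arXiv:2203.08005.
\bibitem{sf} E. Sol\'e-Farr\'e, {\it The Hitchin index in cohomogeneity one nearly K\"ahler structures}, arXiv:2410.21106.
\bibitem{ve} M. Verbitsky, {\it Hodge theory on nearly K\"ahler manifolds}, Geom. Topol. {\bf 15} (2011), 2111--2133.
\bibitem{wa} M. Y. Wang, {\it Preserving parallel spinors under metric deformations}, Indiana Univ. Math. J. {\bf 40} (1991), 815--844.
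\bibitem{zh} Y. Zhou, {\it A gluing construction for nearly K\"ahler and nearly parallel $G_2$-structures}, arXiv:2612.29430.
\end{thebibliography}

\end{document}
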